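\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\R}{\mathfrak R}
\newcommand{\T}{\mathfrak T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\contra}{\text{--}\mathsf{contra}}
\newcommand{\wK}{\widetilde K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Projective covers of direct limits in abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the direct limits of projective objects that have a projective
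cover, in an arbitrary cocomplete abelian category, and give a necessary and
sufficient condition for all of them to be projective. Bazzoni, Positselski,
and \v S\v tov\'\i\v cek proved that they are projective in the category of
contramodules over a right linear topological ring. We extend their theorem
to all complete separated topological rings. For categories with an
$\aleph_1$-presentable projective generator we identify the only obstruction,
and show that it vanishes when coproducts of projectives embed into their
products. A counterexample shows that $\aleph_1$ cannot be replaced by
$\aleph_2$ here. Another one shows that the corresponding theorem for general
classes of contramodules fails without a countability or separatedness
assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every module has a projective cover precisely when the direct limits of
projective modules are projective; this is a part of Bass' theorem on perfect
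rings~\cite{Bas}. One implication holds for each module separately: a direct
limit of projective modules with a projective cover is
projective~\cite[36.3]{Wis}. Let us say that a cocomplete abelian category has
the \emph{cover property} if every direct limit of projective objects that has
a projective cover is projective.

Bazzoni, Positselski, and \v S\v tov\'\i\v cek established the cover property
for contramodules over a complete, separated, right linear topological
ring~\cite[Corollary~7.5]{BPS}, and for categories with exact direct
limits~\cite[Theorem~5.4]{BPS}. In a general cocomplete abelian category they
showed that the kernel of the cover is annihilated by every colimit-preserving
functor to a category with exact direct limits~\cite[Theorem~6.5]{BPS}. Some
hypothesis is needed to get further. Indeed, Bergman~\cite{Ber} proved that
every module is an inverse limit of injectives, so the category opposite to
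abelian groups does not have the cover property. The purpose of this paper is
to determine exactly when the property holds.

Suppose that an object $C$ is the sum of a directed family of direct summands
$K_z$. When direct limits are not exact, the epimorphism $\varinjlim K_z\to C$
may have a kernel, which we call the \emph{defect} of the family. Our main
result, Theorem~\ref{main}, says that for a projective cover $Q\to F$ with
kernel $L$, \emph{the object $F$ is a direct limit of projectives if and only if
$L$ is a quotient of the defect of such a family in a projective object}. This
holds in every cocomplete abelian category. It follows that the cover property
is equivalent to a gluing condition for morphisms defined on direct summands
(Corollary~\ref{criterion}).

As a first application, we remove the linearity assumption from the theorem
of~\cite{BPS}: contramodules over \emph{any} complete separated topological
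ring have the cover property (Theorem~\ref{topological}). The argument
in~\cite{BPS} rests on discrete modules, and in this generality there may be no
nonzero ones.

The second application involves no topology. Say that an object $N$ \emph{has a
diagonal} if there is a morphism from $N$ to the countable coproduct
$N^{(\omega)}$ all of whose components are the identity.
Theorem~\ref{countable} shows that a category with an $\aleph_1$-presentable
projective generator has the cover property if and only if no projective object
with a diagonal admits a nonzero morphism to a superfluous subobject of a
projective. This condition can fail (Example~\ref{summation}). It holds when
coproducts of projectives embed into their products, that is, when the
projectives form an \emph{agreeable} category in the terminology of Corner
(see~\cite{PS}).

Agreeability is the feature of contramodule categories singled out
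in~\cite[Section~1.2]{PR}, and it is natural to expect that it implies the cover
property in general. It does so for countable direct limits. However,
Theorem~\ref{agreeable} provides an agreeable counterexample with an
$\aleph_2$-presentable projective generator and a direct limit indexed by
$\omega_1$. So the gluing condition cannot in general be replaced by the
condition on diagonals.

Finally, the theorem of~\cite{BPS} is a special case of a statement about
precovers and covers by an arbitrary class of contramodules. That statement is
proved in~\cite[Corollaries~7.3 and~7.4]{BPS} when either the ring has a
countable base of neighborhoods of zero or the class consists of separated
contramodules. Theorem~\ref{nonseparated} shows that it is false without these
assumptions. All our counterexamples are constructed in ZFC.

We start from the presentation of a direct limit by direct summands
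in~\cite[Lemma~2.1]{GG} and~\cite[Proposition~4.1]{BPS}, and we use the
minimality of a cover much as in~\cite[Lemma~4.6]{BPS}. Lemma~\ref{bergman} is
the dual of Bergman's construction. The closure argument in
Section~\ref{small-secn} goes back to Kaplansky~\cite{Kap}, and the free algebras
in Section~\ref{agreeable-secn} are built by the usual transfinite procedure
for pointed endofunctors~\cite{Kel}.

\section{Preliminaries}

Throughout, $\sB$ is a cocomplete abelian category, and direct limits are
colimits over directed posets. They commute with cokernels, but need not be
exact. We write $X^{(Y)}$ for the coproduct of copies of $X$ indexed by a set
$Y$. The \emph{components} of a morphism into a coproduct are its compositions
with the projections onto the summands.

Let $\sC$ be a class of objects. A morphism $q\colon Q\to D$ with $Q\in\sC$ is a
\emph{$\sC$-precover} if every morphism from an object of $\sC$ to $D$ factors
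through it. It is a \emph{$\sC$-cover} if, in addition, every endomorphism $u$
of $Q$ with $qu=q$ is invertible. We need two standard facts about a cover $q$.
First, any $\sC$-precover of $D$ is isomorphic to $(q,0)\colon Q\oplus C\to D$
for some object $C$. Second, if $f\colon X\to Q$ satisfies $qf=0$ and
$u\colon Q\to X$ is arbitrary, then $\id_Q-fu$ is invertible, and hence so is
$\id_X-uf$.

A subobject $L\subset Q$ is \emph{superfluous} if $L+X=Q$ implies $X=Q$. An
epimorphism from a projective object is a cover by the class of projectives,
or a \emph{projective cover}, exactly when its kernel is superfluous. A
superfluous direct summand is zero. Hence, for $L$ superfluous in a projective
$Q$, the quotient $Q/L$ is projective only when $L=0$.

A projective generator $P$ is \emph{$\kappa$-small}, for a regular cardinal
$\kappa$, if every morphism $P\to P^{(Y)}$ factors through $P^{(Y')}$ for some
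$Y'\subset Y$ with $|Y'|<\kappa$. This is equivalent to $P$ being
$\kappa$-presentable, and it implies that $\sB$ is locally
$\kappa$-presentable~\cite[Section~1.1]{PR}.

\begin{lem}[{\cite[Proposition~4.1]{BPS}}]\label{presentation}
Let $(C_z)_{z\in Z}$ be a direct system. The kernel of the natural epimorphism
$p\colon\coprod_zC_z\to\varinjlim_zC_z$ is the sum of an increasing family
$(K_z)_{z\in Z}$ of direct summands of $\coprod_zC_z$.
\end{lem}

\begin{proof}
Let $K_z$ be the kernel of the split epimorphism $\coprod_{x\le z}C_x\to C_z$.
These are direct summands, they increase with $z$, and they lie in $\ker p$.
The defining relation of the direct limit attached to a pair $x\le z$ has its
image in $K_z$.
\end{proof}

\begin{lem}\label{bergman}
Let $(T_z)_{z\in Z}$ be a direct system of projective objects with
$\varinjlim T_z=0$, and let $w_z\colon N\to T_z$ be compatible split
monomorphisms. Then the cokernel of any morphism $\phi$ from $N$ to a projective
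object $Q$ is a $Z$-indexed direct limit of projectives.
\end{lem}

\begin{proof}
The morphisms $(\phi,w_z)\colon N\to Q\oplus T_z$ are split monomorphisms, so
their cokernels are projective. Their direct limit is $\phi$.
\end{proof}

We apply this lemma to the quotients $T_z=\coprod_{i\notin I_z}A_i$ of a
coproduct $\coprod_{i\in I}A_i$, where the subsets $I_z$ increase and have
union $I$. Such a system has zero direct limit.

\section{Direct Summands and Covers in Cocomplete Categories}

An \emph{exhaustion} of an object $C$ is an increasing family $(K_z)_{z\in Z}$
of direct summands of $C$, indexed by a directed poset, with $\sum_zK_z=C$. We
put $\wK=\varinjlim K_z$, and denote the canonical morphisms by
$j_z\colon K_z\to\wK$ and $g\colon\wK\to C$. The morphism $g$ is an epimorphism.
Its kernel $E$ is the \emph{defect} of the exhaustion. If $C$ is projective,
then $\wK\simeq E\oplus C$.

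The main result of the paper is the following.

\begin{thm}\label{main}
Let $L$ be a superfluous subobject of a projective object $Q$ in a cocomplete
abelian category, and let $Z$ be a directed poset. The following conditions are
equivalent:
\par\textup{(a)} $Q/L$ is a $Z$-indexed direct limit of projective objects;
\par\textup{(b)} $L$ is a quotient of the defect of a $Z$-indexed exhaustion of
a projective object.
\end{thm}

One implication holds for covers by any class.

\begin{prop}\label{kernel}
Let $\sC\subset\sB$ be closed under coproducts and direct summands, and let
$D=\varinjlim_{z\in Z}C_z$ with $C_z\in\sC$. Assume that
$p\colon\coprod_zC_z\to D$ is a $\sC$-precover and that $D$ has a $\sC$-cover
$q\colon Q\to D$ with kernel $L$. Then there are an exhaustion $(K_z)_{z\in Z}$
of an object $C\in\sC$, with defect $E$, and a morphism $f\colon\wK\to L$ such
that $f(E)=L$.
\end{prop}

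\begin{proof}
Write $\coprod_zC_z=Q\oplus C$ with $p=(q,0)$. By Lemma~\ref{presentation},
$\ker p=L\oplus C$ is the sum of an increasing family of direct summands $K_z$
of $Q\oplus C$. Let $(f_z,g_z)\colon K_z\to Q\oplus C$ be the inclusion and
$(u,v)$ a retraction of it. Since $qf_z=0$, the morphism $vg_z=\id-uf_z$ is
invertible. Thus the $g_z$ are compatible split monomorphisms, and they identify
the $K_z$ with an increasing family of direct summands of $C$.

In the direct limit we get an epimorphism $(f,g)\colon\wK\to L\oplus C$. Hence
$g$ is an epimorphism, so the family is an exhaustion of $C$. The preimage of
$L\oplus0$ in $\wK$ is $E=\ker g$, and therefore $f(E)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Longrightarrow$(b) is Proposition~\ref{kernel} for the class of
projectives.

(b)$\Longrightarrow$(a): let $(K_z)$ be an exhaustion of a projective object $C$
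and let $E\to L$ be an epimorphism. Since $E$ is a direct summand of $\wK$, this
epimorphism extends to a morphism $f\colon\wK\to L$. The morphism
$(fj_z,gj_z)\colon K_z\to Q\oplus C$ is a split monomorphism, because its second
component is. So its cokernel $D_z$ is projective, and $\varinjlim D_z$ is the
cokernel of $(f,g)\colon\wK\to Q\oplus C$. The image of $(f,g)$ lies in
$L\oplus C$, contains $f(E)\oplus0=L\oplus0$, and projects onto $C$. It is
therefore equal to $L\oplus C$, and $\varinjlim D_z\simeq Q/L$.
\end{proof}

\begin{cor}\label{criterion}
For a cocomplete abelian category, the following conditions are equivalent:
\par\textup{(a)} every direct limit of projective objects that has a projective
cover is projective;
\par\textup{(b)} for every exhaustion $(K_z)$ of a projective object $C$ and
every superfluous subobject $L$ of a projective object, any compatible family of
morphisms $K_z\to L$ extends to a morphism $C\to L$.
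\end{cor}

\begin{proof}
As $\wK\simeq E\oplus C$, condition~(b) says that $\Hom(E,L)=0$ for all such
defects $E$ and all such $L$. A subobject of a superfluous subobject is
superfluous, so Theorem~\ref{main} applies to the image of any morphism
$E\to L$.
\end{proof}

The next lemma is our tool for proving that a morphism vanishes on a defect.

\begin{lem}\label{tails}
Let $(K_z)_{z\in Z}$ be an exhaustion with defect $E$, let $f\colon\wK\to X$ be
a morphism, and let $k\colon N\to E$ be a morphism from a projective object.
Then there is a morphism $w\colon N\to\coprod_zK_z$ with the following property.
For every finite $Z_0\subset Z$, one has $fk=aw$ for some morphism
$a\colon\coprod_zK_z\to X$ vanishing on all $K_z$ with $z\in Z_0$.
\end{lem}

\begin{proof}
Lift $k$ to $w$ along the epimorphism $\pi\colon\coprod_zK_z\to\wK$. Choose an
upper bound $y$ of $Z_0$ and a retraction $r_y\colon C\to K_y$. The endomorphism
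$\id-j_yr_yg$ of $\wK$ vanishes on $j_y(K_y)$ and is the identity on $E$. Put
$a=f(\id-j_yr_yg)\pi$.
\end{proof}

For objects with a minimal projective presentation, Theorem~\ref{main} can be
stated without defects.

\begin{cor}
Let $\phi\colon N\to Q$ be a morphism of projective objects with image $L$, such
that $Q\to Q/L$ and $N\to L$ are projective covers. Then $Q/L$ is a direct limit
of projectives if and only if there is a morphism $N\to\coprod_{i\in I}A_i$,
with all $A_i$ projective, whose composition with the projection onto
$\coprod_{i\notin I_0}A_i$ is a split monomorphism for every finite
$I_0\subset I$.
\end{cor}

\begin{proof}
The ``if'' part is Lemma~\ref{bergman}. Conversely, take $f\colon\wK\to L$ as in
Proposition~\ref{kernel}, and write $\phi=fk$ with $k\colon N\to E$.
Lemma~\ref{tails} provides $w\colon N\to\coprod_zK_z$ such that, for each finite
$Z_0$, the morphism $\phi\colon N\to L$ factors as $a'w'$, where
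$w'\colon N\to\coprod_{z\notin Z_0}K_z$ is induced by $w$. The $K_z$ are
projective, so $a'=\phi b$ for some $b$. Then $\phi bw'=\phi$, and $bw'$ is
invertible.
\end{proof}

\section{Contramodules over Arbitrary Topological Rings}

In this section $\R$ is a complete, separated topological ring. We do not assume
that it has any proper open subgroups. We first extend the definition of a
contramodule to this setting.

Call a family $(r_x)_{x\in X}$ in $\R$ \emph{admissible} if, for every
neighborhood of zero $U$, there is a finite $X_0\subset X$ such that the right
ideal $\sum_{x\notin X_0}r_x\R$ lies in $U$. For a right linear topology this
just means that the family converges to zero. Let $\R[[X]]\subset\R^X$ be the
subbimodule of admissible families. Finite families are admissible, and so are
subfamilies of admissible ones. Admissible families are summable by the Cauchy
criterion. They have two further closure properties.

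First, if $(r_x)$ is admissible and $\phi\colon X\to Y$ is a map, then the sums
$s_y=\sum_{\phi(x)=y}r_x$ form an admissible family. Indeed, the $s_y$ with
$y\notin\phi(X_0)$ lie in the closure of $\sum_{x\notin X_0}r_x\R$, and closed
neighborhoods of zero form a base.

Second, if $(r_x)$ and all the families $(s_{x,y})_{y\in Y_x}$ are admissible,
then so is $(r_xs_{x,y})_{x,y}$. Given $U$, choose $U'$ with $U'+U'\subset U$,
and choose $X_0$ for $(r_x)$ and $U'$. Take a neighborhood $U''$ with
$\sum_{x\in X_0}r_xU''\subset U'$, and finite sets $Y_{x,0}\subset Y_x$ for
$(s_{x,y})_y$ and $U''$. The pairs $(x,y)$ with $x\in X_0$ and $y\in Y_{x,0}$
form the required finite set.

The associativity and distributivity laws for these sums hold in any complete
separated topological ring~\cite[Chapter~III, \S5]{Bou}. These are the
conditions (i)--(iv) of~\cite[Section~1.2]{PR}, under which $X\mapsto\R[[X]]$ is
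an additive monad on sets. We call its algebras \emph{left $\R$-contramodules}.
They form a cocomplete abelian category $\R\contra$ with projective generator
$\R$. In a contramodule $C$, the sum $\sum_xr_xc_x$ is defined for every
admissible $(r_x)$ and all $c_x\in C$.

For a neighborhood of zero $U$, let $U\tim C$ be the set of all such sums with
$\sum_xr_x\R\subset U$. Call $C$ \emph{separated} if $\bigcap_UU\tim C=0$. For
right linear topologies all these notions are the ones used in~\cite{BPS}.

\begin{thm}\label{topological}
Let $\R$ be any complete, separated topological ring. A direct limit of
projective $\R$-contramodules is projective if it has a projective cover.

More generally, let $\sC$ be a class of separated contramodules closed under
coproducts and direct summands, and let $D=\varinjlim C_z$ with $C_z\in\sC$. If
$p\colon\coprod_zC_z\to D$ is a $\sC$-precover and $D$ has a $\sC$-cover, then
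$D\in\sC$ and $p$ splits.
\end{thm}

\begin{proof}
The coordinates of an element of $U\tim\R[[Y]]$ lie in the closure of $U$. Hence
free contramodules, and so projective ones, are separated. It remains to prove
the second assertion.

Let $q\colon Q\to D$ be the cover and $L$ its kernel, and take
$f\colon\wK\to L$ as in Proposition~\ref{kernel}. Given $l\in L$, choose
$k\colon\R\to E$ with $fk(1)=l$, and let $w$ be as in Lemma~\ref{tails}. The free
contramodule on the disjoint union of the $K_z$ maps onto $\coprod_zK_z$. So
$w(1)=\sum_xr_xc_x$, where $(r_x)$ is admissible and each $c_x$ lies in some
$K_{z(x)}$.

Given $U$, choose a finite $X_0$ with $\sum_{x\notin X_0}r_x\R\subset U$.
Applying the lemma to $Z_0=z(X_0)$ gives
\[
l=aw(1)=\sum\nolimits_{x\notin X_0}r_xa(c_x)\in U\tim Q.
\]
Since $Q$ is separated, $l=0$. Thus $q$ is a monomorphism. It is an epimorphism
because $p$ factors through it. So $D\in\sC$, and the precover $p$ splits.
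\end{proof}

\begin{ex}
Let $L^0$ be the ring of measurable real functions on $[0,1]$ modulo null
functions, with the topology of convergence in measure. Give $\R=L^0[[t]]$ the
product topology. We claim that every colimit-preserving functor $\Phi$ from
$\R\contra$ to abelian groups is zero. In particular, $\R\contra$ is not
equivalent to the category of contramodules over any right linear ring, where
contratensor products with discrete modules give nonzero such functors.

The indicator functions $e_n$ of a countable measurable partition form an
admissible family, and $\R=\coprod_n\R e_n$. So
$\Phi(\R)=\bigoplus_n\Phi(\R e_n)$. Consequently, the sets whose indicators
annihilate a given $b\in\Phi(\R)$ are closed under countable unions, and there is
a largest one up to null sets. If $b\ne0$, its complement has positive measure.
Dividing the complement into infinitely many sets of positive measure gives
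infinitely many nonzero components of $b$, which is impossible.
\end{ex}

\section{Diagonals and Small Projective Generators}\label{small-secn}

A \emph{diagonal} of an object $N$ is a morphism $d\colon N\to N^{(\omega)}$ all
of whose components are $\id_N$. In this section we make
Corollary~\ref{criterion} explicit as follows.

\begin{thm}\label{countable}
Consider the following conditions on a cocomplete abelian category $\sB$:
\par\textup{(a)} every direct limit of projectives that has a projective cover
is projective;
\par\textup{(b)} every countable direct limit of projectives that has a
projective cover is projective;
\par\textup{(c)} $\Hom(N,L)=0$ whenever $N$ is a projective object with a
diagonal and $L$ is a superfluous subobject of a projective object.
\par Then \textup{(a)}$\Longrightarrow$\textup{(b)}$\Longleftrightarrow$\textup{(c)}.
If $\sB$ has an $\aleph_1$-small projective generator, all three conditions are
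equivalent.
\end{thm}

The proof uses two propositions about defects.

\begin{prop}\label{diagonal}
The defect $E$ of an exhaustion $K_0\subset K_1\subset\dotsb$ of a projective
object $C$ is projective and has a diagonal.
\end{prop}

\begin{proof}
Put $A_0=K_0$ and write $K_n=K_{n-1}\oplus A_n$. Then $\wK=\coprod_nA_n$ is
projective, and so is its direct summand $E$. Choose retractions
$\rho\colon\wK\to E$ and $r_n\colon C\to K_n$. Put $a_0=\rho$ and
$a_m=\rho(\id-j_{m-1}r_{m-1}g)$ for $m\ge1$. The morphism $a_m\colon\wK\to E$ is
the identity on $E$ and vanishes on $A_n$ for $n<m$. Define
$b\colon\wK\to E^{(\omega)}$ on $A_n$ as the finite sum $\sum_{m\le n}\iota_ma_m$,
where the $\iota_m$ are the coproduct injections. The $m$-th component of $b$
agrees with $a_m$ on every $A_n$, so it equals $a_m$. Thus $b|_E$ is a diagonal.
\end{proof}

\begin{prop}\label{reduction}
Let $P$ be a $\kappa$-small projective generator, with $\kappa$ regular and
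uncountable. Let $E$ be the defect of an exhaustion of a projective object. Then
every morphism $k\colon P\to E$ factors through the defect of an exhaustion of a
projective object indexed by a poset of cardinality less than $\kappa$.
\end{prop}

\begin{proof}
Call an object \emph{small} if it is a quotient of $P^{(Y)}$ with $|Y|<\kappa$.
If a small subobject lies in a sum of subobjects $X_s$, then it lies in the sum
of fewer than $\kappa$ of them. To see this, write each $X_s$ as a quotient of a
coproduct of copies of $P$, lift, and use the $\kappa$-smallness of $P$.

Every small subobject $X$ of a projective object $K$ lies in a small direct
summand of $K$. Indeed, let $K$ be the image of an idempotent $e$ on $P^{(Y)}$.
Choose subsets $Y_0\subset Y_1\subset\dotsb$ of size less than $\kappa$ with
$X\subset P^{(Y_0)}$ and $e(P^{(Y_n)})\subset P^{(Y_{n+1})}$. Then $e$ restricts
to an idempotent on $P^{(\bigcup Y_n)}$, and its image is the required summand.

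Now let $(K_z)$ be the given exhaustion of $C$. Adding the same projective
object to $C$ and to all the $K_z$ does not change the defect, so we may assume
that $C=P^{(Y)}$. Let $\cS$ be the set of small direct summands of $C$ contained
in some $K_z$. By the previous paragraph, $\cS$ is directed, and each $K_z$ is a
sum of members of $\cS$. The $j_z$ restrict to compatible morphisms
$j_S\colon S\to\wK$ for $S\in\cS$, whose images have sum $\wK$.

Choose a nonempty $\cS_0\subset\cS$ of size less than $\kappa$ with
$k(P)\subset\sum_{S\in\cS_0}j_S(S)$. Recursively choose increasing sequences of
subsets $\cS_n\subset\cS$ and $Y_n\subset Y$, of size less than $\kappa$, such
that
\[
\sum\nolimits_{S\in\cS_n}S\ \subset\ P^{(Y_n)}\ \subset\
\sum\nolimits_{S\in\cS_{n+1}}S
\]
and any two members of $\cS_n$ have an upper bound in $\cS_{n+1}$. Then
$\cS'=\bigcup_n\cS_n$ is an exhaustion of $C'=P^{(\bigcup Y_n)}$. The morphism
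$j'\colon\varinjlim_{S\in\cS'}S\to\wK$ is compatible with the inclusion
$C'\subset C$, so it maps the defect $E'$ of $\cS'$ into $E$. The image of $j'$
contains $k(P)$, so $k=j'k'$ for some $k'$. Since $gk=0$, the morphism $k'$ lands
in $E'$.
\end{proof}

\begin{cor}\label{cardinality}
Under the assumptions on $P$ and $\kappa$ in Proposition~\ref{reduction}, it
suffices to check the cover property for direct limits over posets of
cardinality less than~$\kappa$.
\end{cor}

\begin{proof}
If the cover property fails, Theorem~\ref{main} gives a nonzero morphism
$E\to L$ from a defect to a superfluous subobject of a projective. Its
composition with some $k\colon P\to E$ is nonzero. So is its composition with the
morphism $E'\to E$ from Proposition~\ref{reduction}. Apply Theorem~\ref{main} to
the image of $E'$ in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
(a)$\Longrightarrow$(b) is trivial. A countable direct limit can be reindexed by
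$\omega$, so (c)$\Longrightarrow$(b) follows from Theorem~\ref{main} and
Proposition~\ref{diagonal}.

For (b)$\Longrightarrow$(c), observe that a diagonal induces compatible split
monomorphisms $N\to\coprod_{m\ge n}N$. Let $\phi\colon N\to Q$ be a morphism to a
projective object with superfluous image. By Lemma~\ref{bergman}, $\coker\phi$ is
a countable direct limit of projectives. It has the projective cover $Q$, so~(b)
gives $\phi=0$. The last assertion is Corollary~\ref{cardinality} for
$\kappa=\aleph_1$.
\end{proof}

\begin{cor}\label{agreeable-countable}
Let $P$ be a projective generator of $\sB$. Assume that for every set $Y$ the
kernel of $P^{(Y)}\to P^Y$ is superfluous, for example zero. Then a countable
direct limit of projectives is projective if it has a projective cover. If $P$
is $\aleph_1$-small, the same holds for all direct limits of projectives.
\end{cor}

\begin{proof}
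Let $N$ be a direct summand of $P^{(Y)}$ with a diagonal $d$, and let $s$ be the
shift endomorphism of $N^{(\omega)}$. All components of
$h=\iota_0+sd-d\colon N\to N^{(\omega)}$ vanish, while its composition with the
summation morphism $N^{(\omega)}\to N$ is $\id_N$. So $h$ identifies $N$ with a
direct summand of $P^{(Y\times\omega)}$ contained in the kernel of the map to
$P^{Y\times\omega}$. Hence $N=0$, and Theorem~\ref{countable} applies.
\end{proof}

Local presentability alone does not imply the cover property.

\begin{ex}\label{summation}
Let $\Lambda=\Z/4\Z$. Consider the category of $\Lambda$-modules $V$ equipped
with a linear map $\sigma\colon V^\omega\to V$ extending the finite summation
$V^{(\omega)}\to V$. It is a cocomplete abelian category, and the free object $P$
on one generator is an $\aleph_1$-small projective generator. By the Yoneda
lemma, $\sigma$ corresponds to a diagonal of $P$. The self-injective module
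$\Lambda$ admits such a map $\sigma$, so $2P\ne0$. The subobject $2P$ is
superfluous, since $2P+X=P$ implies $2P=2X\subset X$. By Lemma~\ref{bergman},
$P/2P$ is a countable direct limit of projectives. It has a projective cover and
is not projective.
\end{ex}

\section{A Counterexample with Agreeable Projectives}\label{agreeable-secn}

Here we show that the cardinal in Theorem~\ref{countable} and
Corollary~\ref{agreeable-countable} is optimal.

\begin{thm}\label{agreeable}
There is a cocomplete abelian category $\sB$ with an $\aleph_2$-small projective
generator $P$ such that
\par\textup{(a)} $P^{(Y)}\to P^Y$ is a monomorphism for every set $Y$;
\par\textup{(b)} some $\omega_1$-indexed direct limit of projectives has a
projective cover and is not projective.
\end{thm}

Part~(a) requires an analysis of certain free algebras. Let $\Lambda=\Z/4\Z$.
For a $\Lambda$-module $V$, put
\[
U(V)=\prod\nolimits_{i<\omega_1}\bigoplus\nolimits_{s\le i}V.
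\]
We write its elements as functions $u(s,i)$ on the pairs $s\le i<\omega_1$. Let
$\Delta\colon V^{(\omega_1)}\to U(V)$ be the injection $\Delta(v)(s,i)=v_s$, and
let $\Sigma\colon V^{(\omega_1)}\to V$ be the summation map. A
\emph{$U$-algebra} is a module $V$ with a linear map $\sigma\colon U(V)\to V$
such that $\sigma\Delta=\Sigma$.

Given a module $G$, we construct an increasing chain of modules
$(W_\alpha)_{\alpha<\omega_2}$ and maps
$\sigma_\alpha\colon U(W_\alpha)\to W_{\alpha+1}$ that extend one another and
satisfy $\sigma_\alpha\Delta=\Sigma$. Put $W_0=G$, and take unions at limit
ordinals. Given $W_\alpha$, put
\[
D_\alpha=\Delta\bigl(W_\alpha^{(\omega_1)}\bigr)
+\sum\nolimits_{\beta<\alpha}U(W_\beta)\ \subset\ U(W_\alpha).
\]
If $\Delta(v)\in U(W_\beta)$, then all $v_s$ lie in $W_\beta$. Therefore $\Sigma$
and the earlier maps $\sigma_\beta$ combine into a map $D_\alpha\to W_\alpha$.
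Define $W_{\alpha+1}$ as the pushout of this map and the inclusion
$D_\alpha\subset U(W_\alpha)$, and let $\sigma_\alpha$ be the canonical map. Then
$W_\alpha\subset W_{\alpha+1}$, and for $u\in U(W_\alpha)$ we have
\begin{equation}\label{pushout}
\sigma_\alpha(u)\in W_\alpha\quad\Longleftrightarrow\quad u\in D_\alpha.
\end{equation}
Put $W=W(G)=\bigcup_\alpha W_\alpha$. An element of $U(W)$ has at most $\aleph_1$
entries, so $U(W)=\bigcup_\alpha U(W_\alpha)$, and $W$ is a $U$-algebra. By
induction on $\alpha$, it is the free $U$-algebra on $G$, and
$W_{\alpha+1}=G+\sigma(U(W_\alpha))$.

Call an index $s$ \emph{full} for $u\in U(W)$ if $u(s,i)\ne0$ for all $i\ge s$.
Only finitely many indices are full. Indeed, a countably infinite set of them
would have an upper bound $i$, whereas $u(-,i)$ has finite support. Call $u$
\emph{reduced} if it has no full indices.

\begin{lem}\label{normal-form}
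\textup{(a)} If $u$ is reduced and $\sigma(u)\in G$, then $u=0$.
\par\textup{(b)} Every $r\in W_{\alpha+1}$ has the form $b+\sigma(u)$, with
$b\in G$ and $u\in U(W_\alpha)$ reduced.
\end{lem}

\begin{proof}
(a) Let $\alpha$ be least with $u\in U(W_\alpha)$. By~\eqref{pushout},
$u=\Delta(v)+u'$, where either $\alpha=0$ and $u'=0$, or $u'\in U(W_\beta)$ for
some $\beta<\alpha$. For each $s$ there is an $i$ with $u(s,i)=0$, so that
$v_s=-u'(s,i)$. In the first case this gives $u=0$. In the second it gives
$u\in U(W_\beta)$, contrary to the choice of $\alpha$.

(b) Consider the expressions $r=b+\sigma(u)$ with $b\in W_{\alpha+1}$ and
$u\in U(W_\alpha)$ reduced. They exist, since we may take $u=0$. Choose one with
$b\in W_\gamma$ for the least possible $\gamma$. If $\gamma>0$, then
$\gamma=\beta+1$ with $\beta\le\alpha$, and $b=b'+\sigma(u')$ with $b'\in G$ and
$u'\in U(W_\beta)$.

For each of the finitely many indices $s$ that are full for $u+u'$, choose $i_s$
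with $u(s,i_s)=0$, and put $v_s=u'(s,i_s)\in W_\beta$. Put $v_s=0$ for the other
indices. Then $u+u'-\Delta(v)\in U(W_\alpha)$ is reduced, and
\[
r=\bigl(b'+\Sigma(v)\bigr)+\sigma\bigl(u+u'-\Delta(v)\bigr),
\qquad b'+\Sigma(v)\in W_\beta.
\]
This contradicts the choice of $\gamma$. So $\gamma=0$.
\end{proof}

\begin{prop}\label{joint}
If a family of linear maps $\pi_y\colon G\to G'$ is jointly injective, then so is
the induced family $W(G)\to W(G')$.
\end{prop}

\begin{proof}
Denote the induced maps by $\pi_y$ as well. We show by induction that their
common kernel meets every $W_\alpha$ trivially. Only the successor step needs an
argument. Write an element of the common kernel in $W_{\alpha+1}$ as
$b+\sigma(u)$, as in Lemma~\ref{normal-form}(b). For every $y$, the element
$\pi_y(u)\in U(W(G'))$ is reduced, and $\sigma(\pi_y(u))=-\pi_y(b)\in G'$. By
Lemma~\ref{normal-form}(a), $\pi_y(u)=0$, and hence $\pi_y(b)=0$. Thus $b=0$, and
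the entries of $u$ vanish by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{agreeable}]
An object of $\sB$ consists of $\Lambda$-modules $V$ and $V_i$ for $i<\omega_1$,
together with linear maps
\[
a_{s,i}\colon V\to V_i\quad(s\le i),\qquad
\sigma\colon\prod\nolimits_iV_i\to V,
\]
such that $\sigma a_s=\id_V$ for every $s<\omega_1$. Here
$a_s\colon V\to\prod_iV_i$ has components $a_{s,i}$ for $i\ge s$ and zero for
$i<s$. This is a many-sorted variety with operations of arity at most $\aleph_1$,
so it is cocomplete. Kernels and cokernels are computed sortwise, so it is
abelian. The exact functors of evaluation at $V$ and $V_i$ are represented by
$\aleph_2$-presentable projective objects $N$ and $A_i$. Their coproduct $P$ is
an $\aleph_2$-small projective generator.

(a) The object $P^{(Y)}$ is freely generated by a copy of $Y$ in each sort. Put
$G_Y=\Lambda^{(Y)}\oplus\prod_i\Lambda^{(Y)}$. We claim that $P^{(Y)}$ is given by
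\[
V=W(G_Y),\qquad V_i=\Lambda^{(Y)}\oplus\bigoplus\nolimits_{s\le i}V.
\]
The $a_{s,i}$ are the inclusions of the summands. On
$\prod_iV_i=\prod_i\Lambda^{(Y)}\oplus U(V)$, the map $\sigma$ is the inclusion
into $G_Y$ on the first summand and the $U$-algebra structure on the second.

To check the universal property, take any object $(V',V'_i)$ of $\sB$. Then $V'$
is a $U$-algebra by the composition $U(V')\to\prod_iV'_i\to V'$. The images of
the generators determine a linear map $G_Y\to V'$, using $\sigma$ on the second
summand. This map extends uniquely to a morphism of $U$-algebras $V\to V'$, which
in turn determines the maps $V_i\to V'_i$. This proves the claim.

The projections $P^{(Y)}\to P$ are jointly injective on $G_Y$. By
Proposition~\ref{joint} they are jointly injective on $V$, and hence on every
$V_i$.

(b) By the Yoneda lemma, $\sigma$ gives a morphism $w\colon N\to\coprod_iA_i$.
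The map $a_s$ gives a retraction of $w$ that vanishes on $A_i$ for $i<s$. So the
induced morphisms $N\to\coprod_{i\ge s}A_i$ are compatible split monomorphisms.
By Lemma~\ref{bergman}, $N/2N$ is an $\omega_1$-indexed direct limit of
projectives. As in Example~\ref{summation}, $2N$ is superfluous. Finally,
$2N\ne0$, because the sort $V$ of $P$ contains a copy of $\Lambda$.
\end{proof}

By Theorem~\ref{topological}, this category does not come from a topological
ring, whether or not the topology is linear.

\section{Covers by Classes of Nonseparated Contramodules}

We return to right linear topologies and show that separatedness cannot be
omitted from Theorem~\ref{topological} or from~\cite[Corollary~7.4]{BPS}. The same
example shows that the countable base is needed in~\cite[Corollary~7.3]{BPS}.

\begin{thm}\label{nonseparated}
There exist a complete, separated, right linear topological ring $\T$, a class
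$\sC\subset\T\contra$ closed under coproducts and direct summands, and a direct
system $C_0\to C_1\to\dotsb$ in $\sC$ with direct limit $D$, such that
$\coprod_nC_n\to D$ is a $\sC$-precover and $D$ has a $\sC$-cover, but
$D\notin\sC$.
\end{thm}

The main step is the following proposition.

\begin{prop}\label{contra-diagonal}
There is a nonzero contramodule with a diagonal over some complete, separated,
right linear topological ring $\R$.
\end{prop}

Fix a field $\Bbbk$, and let $M$ be the free monoid on letters $x_0,x_1,\dotsc$,
with empty word $1$. A \emph{tree} is a subset of $M$ closed under initial
segments. It is \emph{finitely branching} if, for each $v$, it contains only
finitely many words $vx_m$. Call a subset of $M$ \emph{thin} if it meets every
finitely branching tree in a finite set.

The tree of initial segments of a thin set $S$ has no infinite branch. Otherwise,
choose for each $n$ a word in $S$ extending the first $n$ letters of the branch.
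The initial segments of these words form a finitely branching tree that meets $S$
in an infinite set. So we can argue by well-founded induction, passing from a
nonempty thin set $S$ to the thin sets $\{v\mid x_mv\in S\}$.

\begin{lem}\label{series}
Let $r_{v,n}$, for $v\in M$ and $n\in\omega$, be formal series
$\sum_{w\in M}c_ww$ over $\Bbbk$ with thin supports. Assume that, for every
finitely branching tree $\tau$, only finitely many $r_{v,n}$ with $v\in\tau$ are
nonzero. Then $\sum_{v,n}v(1-x_n)r_{v,n}\ne1$.
\end{lem}

\begin{proof}
Choose a linear map $\sigma\colon\Bbbk^\omega\to\Bbbk$ extending the finite
summation. Every series with thin support is uniquely of the form
$r=c+\sum_mx_mr_m$, with $c\in\Bbbk$ and all $r_m$ of thin support. Conversely,
every such expression has thin support. Define $\epsilon(r)\in\Bbbk$ recursively
by $\epsilon(0)=0$ and
\[
\epsilon(r)=c+\sigma\bigl((\epsilon(r_m))_{m\in\omega}\bigr).
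\]
Induction on the union of the supports shows that $\epsilon$ is linear. We have
$\epsilon(1)=1$ and $\epsilon(x_nr)=\epsilon(r)$. Hence the finite sums
$\rho_v=\sum_n(1-x_n)r_{v,n}$ lie in $\ker\epsilon$. The set
$\{v\mid\rho_v\ne0\}$ is thin by assumption.

For any family $(\rho_v)$ with these two properties, $\sum_vv\rho_v$ has thin
support and lies in $\ker\epsilon$. This follows by induction on
$\{v\mid\rho_v\ne0\}$ from the identity
\[
\sum\nolimits_vv\rho_v=\rho_1+\sum\nolimits_mx_m
\Bigl(\sum\nolimits_vv\rho_{x_mv}\Bigr).
\]
In particular, $\sum_vv\rho_v\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contra-diagonal}]
Let $H=H_0\oplus H_1$, where the vector space $H_0$ has basis $M$ and $H_1$ has
basis $M\times\omega\times M$. Let $e_0$, $e_1$ be the two projections. Define
operators acting on the right of $H$ by
\begin{gather*}
v\,d_m=vx_m,\qquad (v,n,w)\,d_m=(v,n,wx_m),\\
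v\,h_n=(v,n,1),\qquad (v,n,w)\,\partial=vw-vx_nw,
\end{gather*}
with $h_n$ zero on $H_1$ and $\partial$ zero on $H_0$. Then $d_m$ commutes with
$e_0$ and $e_1$, and
\begin{equation}\label{relations}
d_m\partial=\partial d_m,\qquad h_m\partial=e_0-e_0d_m.
\end{equation}

A \emph{good pair} $(\tau,\Theta)$ consists of a nonempty finitely branching tree
$\tau$ and a set $\Theta\subset\tau\times\omega\times M$ satisfying two
conditions. Each $\Theta_{v,n}=\{w\mid(v,n,w)\in\Theta\}$ is a finitely branching
tree, and $(v,n,w)\in\Theta$ whenever $vw\in\tau$ or $vx_nw\in\tau$. Good pairs
are closed under finite unions. Moreover:
\begin{itemize}
\item[$(*)$] given $\tau$ and arbitrary finitely branching trees $\Theta'_{v,n}$
for $v\in\tau$ and $n\in\omega$, there is a good pair $(\tau,\Theta)$ with
$\Theta_{v,n}\supset\Theta'_{v,n}$.
\end{itemize}
Indeed, add to $\Theta'_{v,n}$ the two finitely branching trees
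$\{w\mid vw\in\tau\}$ and $\{w\mid vx_nw\in\tau\}$.

For a good pair, the basis vectors outside $\tau\sqcup\Theta$ span a subspace
invariant under all our operators. Let $H_{\tau,\Theta}$ be the quotient, and let
$V$ be the direct sum of these quotients over all good pairs. Define $\R$ as the
closure, in the finite topology, of the algebra of operators on $V$ generated by
$e_0$, $e_1$, $d_m$, $h_n$, and $\partial$. It is complete and separated, and the
annihilators of finite subsets of $V$ form a base of open right ideals. Each
vector of $V$ is annihilated by almost all $d_m$, so $d_m\to0$ in $\R$.

Let $N$ be the cokernel of the right multiplication
$\partial\colon\R e_1\to\R e_0$ in $\R\contra$. The maps $r\mapsto(rd_m)_m$ are
contramodule morphisms $\R e_i\to(\R e_i)^{(\omega)}$ for $i=0,1$. By the first
relation in~\eqref{relations}, they induce a morphism $N\to N^{(\omega)}$. By the
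second one, all its components are the identity.

Suppose that $N=0$. Then $e_0=s\partial$ for some $s\in e_0\R e_1$. On any finite
subset of $V$, the operator $s$ agrees with a polynomial in the generators. So it
preserves each $H_{\tau,\Theta}$ and commutes with the projections between these
spaces. Applying $s$ to the empty word in all of them, we obtain a function $c$
on $M\times\omega\times M$ such that
\[
1\cdot s=\sum\nolimits_{(v,n,w)\in\Theta}c(v,n,w)\,(v,n,w)
\quad\text{in }H_{\tau,\Theta}
\]
is a finite sum for every good pair. Put $r_{v,n}=\sum_wc(v,n,w)\,w$.

By~$(*)$, every $r_{v,n}$ has thin support. Also, for a fixed $\tau$, only
finitely many $r_{v,n}$ with $v\in\tau$ are nonzero. Otherwise we could choose a
word in each nonempty support, and use~$(*)$ to put all the resulting triples
into one $\Theta$. Finally, compare the coefficients of each word of $\tau$ in
the equation $1\cdot s\partial=1$, and let $\tau$ vary. This gives
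$\sum_{v,n}v(1-x_n)r_{v,n}=1$, which contradicts Lemma~\ref{series}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonseparated}]
Take $\R$ and $N$ from Proposition~\ref{contra-diagonal}, and let $d$ be a
diagonal of $N$. Let $\T$ be the ring of upper triangular $2\times2$ matrices over
$\R$, with the product topology. It is complete, separated, and right linear. As
for ordinary triangular matrix rings, $\T\contra$ is the category of morphisms in
$\R\contra$. Let $\sC$ be the class of split monomorphisms. It is closed under
coproducts and direct summands.

The diagonal gives objects $C_n=(N\to\coprod_{m\ge n}N)$ of $\sC$. They form a
direct system with limit $D=(N\to0)$, and $D\notin\sC$ since $N\ne0$.

Let $X\to Y$ be a split monomorphism with retraction $r$. A morphism from it to
$D$ is just a morphism $f\colon X\to N$. It lifts to $C_0$ as the pair $(f,dfr)$,
so $\coprod_nC_n\to D$ is a $\sC$-precover. It also lifts to
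$Q=(\id\colon N\to N)$ as the pair $(f,fr)$. The only endomorphism of $Q$ over $D$
is the identity. Thus $Q\to D$ is a $\sC$-cover.
\end{proof}

\end{document}
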